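\documentclass[reqno,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Well-posedness for the Lifshitz--Slyozov equation]{A short proof of well-posedness for the Lifshitz--Slyozov equation with non-smooth rates at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorems of Calvo, Hingant and Yvinec for the Lifshitz--Slyozov equation with nucleation. The monomer concentration is always Lipschitz in time, and because of this a time-dependent change of the size variable makes the singular transport field globally Lipschitz. The boundary value problem then becomes a Cauchy problem on the whole line, and one stability estimate yields both existence and uniqueness. The proof dispenses with two of the original hypotheses: the ratio of the detachment and attachment rates need be neither of bounded variation nor monotone near the origin.
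\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Lifshitz--Slyozov equation}

The aim of this paper is to simplify the well-posedness theory of the Lifshitz--Slyozov model \cite{LS} when aggregates are created at size zero. The unknowns are the density $f(t,x)$ of aggregates of size $x>0$ and the concentration $u(t)$ of free monomers. They satisfy
\begin{equation}\label{eq:LS}
\left\{
\begin{aligned}
&\partial_t f+\partial_x\big[(a(x)u(t)-b(x))f\big]=0, \qquad f(0,\cdot)=\fin,\\
&u(t)+\int_0^\infty xf(t,x)\,dx=\rho,
\end{aligned}
\right.
\end{equation}
where $\rho$ is the total mass and $a$, $b$ are the attachment and detachment rates. Write $\Phi=b/a$ and $\Phi_0=\Phi(0^+)$. While $u(t)>\Phi_0$, small aggregates grow, and their incoming flux is prescribed by a nucleation rate $\nn$:
\begin{equation}\label{eq:bc}
\lim_{x\to0^+}(a(x)u(t)-b(x))f(t,x)=\nn(u(t)).
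\end{equation}
Typical rates are $a(x)=x^\alpha$ and $b(x)=x^\beta$ with $0<\alpha<\beta\le1$. For them the transport field vanishes at the origin and is not Lipschitz there, although a positive flux has to cross that point.

For the problem without a boundary condition, well-posedness goes back to Collet and Goudon \cite{CG} for Lipschitz rates and to Lauren\c{c}ot \cite{Lau} for rates that are singular at the origin; see also Niethammer and Pego \cite{NP} for measure solutions of Wagner's variant. Conditions like \eqref{eq:bc} were derived from the Becker--D\"oring system in \cite{CGPV,DHY}. Existence and uniqueness for \eqref{eq:LS}--\eqref{eq:bc} are due to Calvo, Hingant and Yvinec \cite{CHY}. Later works on the long-time behavior \cite{CHY2,CL} refer to that paper for the treatment of the singular boundary, and we know of no other proof.

We reprove these two theorems under weaker hypotheses, without using any result of \cite{CHY}. That paper also gives criteria for the lifespan to be finite or infinite, and a linear theory for fields that are only continuous in time; we do not revisit those. The statements are in Subsection~\ref{ssec:main} and the method is described in Subsection~\ref{ssec:outline}.

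\subsection{Definitions and main results}\label{ssec:main}

We write $x\wedge y=\min(x,y)$, $x^\pm=\max(\pm x,0)$ and $E=L^1((0,\infty),(1+x)\,dx)$. Throughout, the functions $a$, $b$, $\nn$, $\fin$ are nonnegative, $\Phi$ has a limit $\Phi_0$ at $0^+$, and the following hypotheses hold. Their labels are those of \cite{CHY}.
\begin{align}
&a,b\in\Cc^0([0,\infty))\cap\Cc^1(0,\infty), \tag{H1}\label{H1}\\
&a',b'\in L^\infty(1,\infty), \tag{H2}\label{H2}\\
&a>0\text{ on }(0,\infty)\text{ and }1/a\in L^1(0,1), \tag{H3}\label{H3}\\
&\nn\in\Cc^0([\Phi_0,\infty)), \tag{H5}\label{H5}\\
&\fin\in E, \tag{H6}\label{H6}\\
&\uin:=\rho-\int_0^\infty x\fin(x)\,dx>\Phi_0. \tag{H7}\label{H7}
\end{align}
We set $\bar\nn=\max_{[\Phi_0,\rho]}\nn$ and, using \eqref{H1}--\eqref{H2}, fix $K\ge1$ such that
\begin{equation}\label{eq:K}
\rho\, a(x)+b(x)\le K(1+x),\qquad x\ge0.
\end{equation}
The notion of solution is also that of \cite{CHY}.

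\begin{definition}[Solution]\label{def:sol}
Let $T\in(0,\infty]$. A function $f\ge0$ is a solution on $[0,T)$ if:
\begin{enumerate}
\item $t\mapsto f(t)$ is weakly continuous from $[0,T)$ to $L^1((0,\infty),x\,dx)$, and $f\in L^\infty((0,T^*);L^1(0,\infty))$ for every $T^*<T$;
\item $u(t):=\rho-\int_0^\infty xf(t,x)\,dx>\Phi_0$ for every $t\in[0,T)$;
\item every $\vphi\in\Cc^1_c([0,T)\times[0,\infty))$ satisfies
\begin{multline}\label{eq:weak}
\int_0^T\!\!\int_0^\infty\big(\partial_t\vphi+(au-b)\partial_x\vphi\big)f\,dx\,dt\\
+\int_0^T\vphi(t,0)\nn(u(t))\,dt+\int_0^\infty\vphi(0,x)\fin(x)\,dx=0.
\end{multline}
\end{enumerate}
\end{definition}

We first record the standard moment identities. They show that the time regularity of $u$, on which our method rests, is automatic.

\begin{lemma}[Moment equations]\label{lem:mom}
Let $f$ be a solution on $[0,T)$. Then $f(0)=\fin$, the function $u$ is Lipschitz on every bounded subinterval of $[0,T)$, and
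\begin{equation}\label{eq:number}
\int_0^\infty f(t,x)\,dx=\int_0^\infty\fin\,dx+\int_0^t\nn(u(s))\,ds\quad\text{for a.e. }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\Cc^1([0,\infty))$ have a bounded derivative. Take $\vphi=\eta(t)h(x)\chi(x/R)$ in \eqref{eq:weak}, with $\eta\in\Cc^1_c([0,T))$ and with $\chi\in\Cc^1_c([0,\infty))$ equal to $1$ near $0$. Since $\partial_x\vphi$ is bounded uniformly in $R\ge1$, we may let $R\to\infty$ by \eqref{eq:K} and dominated convergence. As $\eta$ is arbitrary, for a.e.\ $t$,
\[
\int_0^\infty hf(t)\,dx=\int_0^\infty h\fin\,dx+\int_0^t\Big(h(0)\nn(u)+\int_0^\infty(au-b)h'f\,dx\Big)ds.
\]
The choice $h=1$ gives \eqref{eq:number}. If $h(0)=0$, both sides are continuous, so they agree for all $t$. Taking $t=0$ gives $f(0)=\fin$. Taking $h(x)=x$ shows that $u$ is locally absolutely continuous with $|u'(t)|\le K(\|\fin\|_{L^1}+t\bar\nn+\rho)$.
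\end{proof}

\begin{theorem}[Existence of solution]\label{thm:ex}
Assume \eqref{H1}--\eqref{H3} and \eqref{H5}--\eqref{H7}. Then there are $T\in(0,\infty]$ and $f\in\Cc([0,T);E)$ such that:
\begin{enumerate}
\item $f$ is a solution on $[0,T)$;
\item $f(0)=\fin$, and \eqref{eq:bc} holds for every $t\in(0,T)$;
\item either $T=\infty$, or $u(t)\to\Phi_0$ as $t\to T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness of solution]\label{thm:un}
Assume in addition that $\nn$ is locally Lipschitz on $[\Phi_0,\infty)$. Then, for every $T\in(0,\infty]$, any two solutions on $[0,T)$ coincide.
\end{theorem}

\begin{remark}
In \cite{CHY} both theorems also assume (H4), that $\Phi'\in L^1(0,1)$, and the second assumes (H8), that $\Phi$ is monotone near $0$. Neither is needed here. For example, $a(x)=\sqrt x$ and $\Phi(x)=x(2+\sin(1/x))$ near $0$ are allowed. Moreover, the time continuity in Theorem~\ref{thm:ex} is for the norm of $E$, whereas \cite{CHY} obtains it for the weak topology.
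\end{remark}

\subsection{Outline and methods of proofs}\label{ssec:outline}

Near the origin the field $v=a(u-\Phi)$ is positive, so we may use $z=\int_0^x dy/v(t,y)$ as a coordinate there. Along a characteristic,
\[
\frac{dz}{dt}=1-u'(t)\int_0^x\frac{a(y)}{v(t,y)^2}\,dy,
\]
and the derivative of the right-hand side with respect to $z$ is $-u'(t)/(u(t)-\Phi(x))$. This involves no derivative of $a$ or $b$, and it is bounded when $u$ is Lipschitz. The new field is thus Lipschitz, and it equals $1$ at $z=0$. We extend it by $1$ to $z<0$ and let the aggregates that will be nucleated at time $s$ start from $z=-s$. The solution is then the image of a single density under a flow on $\Rb$.

For comparison, \cite{CHY} uses the coordinate $\int_0^x dy/a(y)$, which was our starting point. In that coordinate the field is positive near the boundary but only of class $W^{1,1}$. One then has to prove that the entry time of characteristics is a diffeomorphism, to study the curve issuing from the corner $(0,0)$, and to establish equi-integrability. Uniqueness is a separate argument, with weighted estimates for the tails and two cases. None of these steps is needed below.

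Several ingredients are borrowed. The Schauder argument on $u$ comes from \cite{CG}, and its truncation above $\Phi_0$ from \cite{CHY}. Tail integrals are used for uniqueness in \cite{Lau,CHY}, and solutions are compared through the sizes of corresponding particles in \cite{NP}. Trading size for age by means of $\int dx/v$ is classical in population dynamics \cite{MD}, and storing boundary data at negative ages is folklore. Finally, it is known for scalar differential equations that, where the field does not vanish, Lipschitz regularity in time can replace Lipschitz regularity in space \cite{CP,DNS}; Lemma~\ref{lem:key} is a quantitative form of this principle for a field that may vanish at the boundary. What we add is the observation that the time-dependent coordinate removes the singularity altogether, and that the nonlinear problem supplies the regularity it requires.

Section~\ref{sec:lin} states what we need about the linear problem, Section~\ref{sec:nonlin} deduces the two theorems, and the Annex (Section~\ref{sec:annex}) proves the linear statements.

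\section{Overview of the linear problem}\label{sec:lin}

Fix $T\in(0,\infty)$, $\ell\in(\Phi_0,\rho)$ and $L\ge0$, and let $u$ be a given element of
\[
\Uc=\Uc(T,\ell,L)=\{u:[0,T]\to[\ell,\rho]\ :\ u\text{ is $L$-Lipschitz}\}.
\]
The constants $C$ and $\Lambda$ below may depend on $T,\ell,L$ and on the data, but not on $u\in\Uc$. Choose $\delta,r>0$ such that $\Phi\le\ell-\delta$ on $(0,r]$. For $t\in[0,T]$ and $x\in\Rb$ define
\[
v(t,x)=\begin{cases}a(x)u(t)-b(x),&x>0,\\ 1,&x\le0,\end{cases}
\qquad\qquad q(t,x)=v(t,x\wedge r).
\]
Both functions are continuous off $x=0$, and
\begin{equation}\label{eq:q}
\delta\,a(x\wedge r)\le q(t,x)\le K(1+r)\qquad\text{for }x>0.
\end{equation}

\begin{prop}[Characteristics]\label{prop:flow}
There is a continuous map $X:[0,T]^2\times\Rb\to\Rb$ with the following properties.
\begin{enumerate}
\item Each $X(t;s,\cdot)$ is an increasing, locally absolutely continuous bijection of $\Rb$. Moreover $X(s;s,x)=x$ and $X(t;\tau,X(\tau;s,x))=X(t;s,x)$.
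\item If $x\le0$ and $t\le s-x$, then $X(t;s,x)=x+t-s$. If $x\ge0$ and $t>s$, then $X(t;s,x)>0$.
\item Wherever it does not vanish, $t\mapsto X(t;s,x)$ is a $\Cc^1$ solution of $\xi'=v(t,\xi)$.
\item If $x\ne0$ and $X(s;t,x)\ne0$, the Jacobian
\[
J(s;t,x):=\limsup_{n\to\infty}\,n\big[X(s;t,x+1/n)-X(s;t,x)\big]
\]
satisfies
\begin{equation}\label{eq:J}
e^{-\Lambda|t-s|}\le\frac{q(t,x)\,J(s;t,x)}{q(s,X(s;t,x))}\le e^{\Lambda|t-s|}.
\end{equation}
\end{enumerate}
\end{prop}

We set $J=0$ at the (at most two) excluded values of $x$, so that $J$ is a Borel version of $\partial_xX$ defined everywhere. We abbreviate $X_t(y)=X(t;0,y)$. By points (1) and (2), $X_t(-t)=0$, and $X_t(y)>0$ if and only if $y>-t$.

We now merge the initial and boundary data into one function on $\Rb$, and transport it:
\[
g(y)=\begin{cases}\fin(y),&y>0,\\ \nn(u(-y)),&-T\le y\le0,\\ 0,&y<-T,\end{cases}
\qquad f_u(t,x)=g(X(0;t,x))\,J(0;t,x).
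\]
By the change of variables formula for monotone absolutely continuous maps, $f_u(t,x)\,dx$ is the image of $g(y)\,dy$ under $X_t$. In particular, if $h$ is Borel and either bounded or nonnegative,
\begin{equation}\label{eq:push}
\int_0^\infty h(x)f_u(t,x)\,dx=\int_{-t}^\infty h(X_t(y))\,g(y)\,dy.
\end{equation}

\begin{prop}[Mass estimates]\label{prop:mass}
The mass $M_u(t)=\int_0^\infty xf_u(t,x)\,dx$ is Lipschitz on $[0,T]$ with constant
\[
L_T=Ke^{KT}\big(\|\fin\|_E+T\bar\nn\big),
\]
which depends on neither $\ell$ nor $L$. For $u,\tilde u\in\Uc$ and $t\in[0,T]$,
\begin{equation}\label{eq:stab}
|M_u(t)-M_{\tilde u}(t)|\le C\int_0^t\big(|u-\tilde u|+|\nn(u)-\nn(\tilde u)|\big)\,ds.
\end{equation}
\end{prop}

\begin{prop}[Solution of the linear problem]\label{prop:lin}
The restriction of $f_u$ to $x>0$ belongs to $\Cc([0,T];E)$, and $f_u(0)=\fin$. For every $t\in(0,T]$ it satisfies \eqref{eq:bc} and, for all $\vphi\in\Cc^1_c([0,t]\times[0,\infty))$,
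\begin{multline}\label{eq:weak2}
\int_0^\infty\vphi(t,x)f_u(t,x)\,dx=\int_0^t\!\!\int_0^\infty(\partial_t\vphi+v\,\partial_x\vphi)f_u\,dx\,ds\\
+\int_0^t\vphi(s,0)\nn(u(s))\,ds+\int_0^\infty\vphi(0,x)\fin(x)\,dx.
\end{multline}
\end{prop}

\begin{prop}[Representation of solutions]\label{prop:rep}
Let $f$ be a solution on $[0,T')$ with $T'>T$, and suppose that its monomer concentration $u$, restricted to $[0,T]$, belongs to $\Uc$. Then $f(t)=f_u(t)$ a.e.\ on $(0,\infty)$, for every $t\in[0,T]$.
\end{prop}

\section{The nonlinear problem}\label{sec:nonlin}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\textit{Step 1. A local solution.} Let $\ell=(\Phi_0+\uin)/2$ and $\Uc=\Uc(1,\ell,L_1)$, with $L_1$ from Proposition~\ref{prop:mass}. This set is convex and, by the Arzel\`a--Ascoli theorem, compact in $\Cc([0,1])$. By Proposition~\ref{prop:mass} and the uniform continuity of $\nn$ on $[\ell,\rho]$, the map
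\[
u\mapsto\max(\ell,\rho-M_u)
\]
sends $\Uc$ continuously into itself. Schauder's theorem gives a fixed point $u$, and $u(0)=\uin>\ell$. Let $\tau>0$ be the first time at which $u=\ell$, or $\tau=1$ if there is none. Then $u=\rho-M_u>\Phi_0$ on $[0,\tau]$, the density $f_u$ has the properties of Proposition~\ref{prop:lin}, and
\begin{equation}\label{eq:alt}
\tau=1\qquad\text{or}\qquad u(\tau)-\Phi_0=\tfrac12\,(u(0)-\Phi_0).
\end{equation}

\textit{Step 2. Continuation.} The function $f_u(\tau)$ satisfies \eqref{H6}--\eqref{H7}, so Step~1 can be repeated from it, indefinitely. This yields times $0=t_0<t_1<\cdots$, with limit $T\in(0,\infty]$, and a function $f\in\Cc([0,T);E)$ with $f(0)=\fin$, given by Step~1 on each $(t_k,t_{k+1}]$. Adding the identities \eqref{eq:weak2} over these intervals gives \eqref{eq:weak}. Points (1) and (2) follow.

If $T<\infty$, then $t_{k+1}-t_k<1$ for all large $k$, so $u(t_k)\to\Phi_0$ by \eqref{eq:alt}. Since $u$ is Lipschitz on $[0,T)$ by Lemma~\ref{lem:mom}, point (3) follows.
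\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Let $f,\tilde f$ be solutions on $[0,T)$ and let $0<T^*<T$. By Lemma~\ref{lem:mom}, their monomer concentrations $u,\tilde u$ belong to a common set $\Uc(T^*,\ell,L)$. By Proposition~\ref{prop:rep}, $f=f_u$ and $\tilde f=f_{\tilde u}$ on $[0,T^*]$. As $\nn$ is Lipschitz on $[\ell,\rho]$, \eqref{eq:stab} gives
\[
|u(t)-\tilde u(t)|=|M_u(t)-M_{\tilde u}(t)|\le C\int_0^t|u-\tilde u|\,ds.
\]
By Gronwall's lemma $u=\tilde u$, and hence $f=\tilde f$, on $[0,T^*]$.
\end{proof}

\section{Annex: Proofs for the linear problem}\label{sec:annex}

\subsection{The change of variable and the characteristic curves}

In the setting of Section~\ref{sec:lin}, put
\[
Z_t(x)=\int_0^x\frac{dy}{q(t,y)},\qquad x\in\Rb.
\]
By \eqref{eq:q} and \eqref{H3}, $Z_t$ is an increasing, locally absolutely continuous bijection of $\Rb$. It is the identity on $(-\infty,0]$, and
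\begin{equation}\label{eq:Zinv}
|x-y|\le K(1+r)\,|Z_t(x)-Z_t(y)|.
\end{equation}
By dominated convergence $Z_t(x)$ is continuous in $(t,x)$, and then by \eqref{eq:Zinv} $Z_t^{-1}(z)$ is continuous in $(t,z)$.

\begin{lemma}\label{lem:key}
There is a function $c(t,z)$ on $[0,T]\times\Rb$, measurable in $t$, $\Lambda$-Lipschitz in $z$ and equal to $1$ for $z\le0$, with the following property. If $\xi$ is a nonvanishing $\Cc^1$ function on a subinterval of $[0,T]$, then $z(t)=Z_t(\xi(t))$ is locally Lipschitz and, for a.e.\ $t$,
\begin{equation}\label{eq:key}
z'(t)=c(t,z(t))+\frac{\xi'(t)-v(t,\xi(t))}{q(t,\xi(t))}.
\end{equation}
\end{lemma}

\begin{proof}
Set $u'=0$ on the null set where $u$ is not differentiable. Define $c$ by $c(t,Z_t(x))=W(t,x)$, where
\[
W(t,x)=\frac{v(t,x)}{q(t,x)}-u'(t)\int_0^{x^+}\frac{a(y\wedge r)}{q(t,y)^2}\,dy.
\]
For $\xi<0$, \eqref{eq:key} is trivial. The integrand above is minus the derivative of $1/q$ with respect to the value $u(t)\in[\ell,\rho]$. It is bounded by $1/(\delta^2a(y\wedge r))$, which is integrable on bounded intervals. Hence $Z_t(x)$ is a $\Cc^1$ function of the pair $(u(t),x)\in[\ell,\rho]\times(0,\infty)$, and for $\xi>0$ \eqref{eq:key} is the chain rule.

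We have $v/q=1$ for $x\le r$, and $q$ does not depend on $x$ for $x\ge r$. So $W(t,\cdot)$ is locally absolutely continuous on $\Rb$, equals $1$ on $(-\infty,0]$, and satisfies
\[
q\,\partial_xW=\mathbf 1_{\{x>r\}}\,\partial_xv-u'(t)\,\frac{a(x\wedge r)}{q}\qquad\text{for }x>0,\ x\ne r.
\]
By \eqref{eq:q}, the right-hand side is bounded in absolute value by
\[
\Lambda:=\sup_{x\ge r}\big(\rho|a'(x)|+|b'(x)|\big)+L/\delta,
\]
which is finite by \eqref{H1}--\eqref{H2}. Thus $|\partial_xW|\le\Lambda\,\partial_xZ_t$ a.e., and integrating in $x$ shows that $c(t,\cdot)$ is $\Lambda$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
By the Cauchy--Lipschitz theorem for fields measurable in time, the problem $z'=c(t,z)$, $z(s)=z_0$, has a unique absolutely continuous solution $Y(t;s,z_0)$ on $[0,T]$, and $Y$ is a continuous flow of increasing bijections of $\Rb$. By Gronwall's lemma, applied forward and backward, the difference quotients of $Y(t;s,\cdot)$ lie between $e^{-\Lambda|t-s|}$ and $e^{\Lambda|t-s|}$. Define
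\[
X(t;s,\cdot)=Z_t^{-1}\circ Y(t;s,\cdot)\circ Z_s.
\]
Point (1) holds because $Z_t^{-1}$ and $Y(t;s,\cdot)$ are Lipschitz. Point (4) follows from the bounds on the difference quotients, since $Z_t$ is $\Cc^1$ off the origin with derivative $1/q(t,\cdot)$.

The first assertion of (2) holds because $c=1$ and $Z_t$ is the identity on $(-\infty,0]$. It shows that a curve which is nonpositive at some time is negative at all earlier times, and this is the second assertion.

It also gives (3) where the curve is negative. If $X(t_0;s,x)>0$, let $\xi$ be a positive local $\Cc^1$ solution of $\xi'=v(t,\xi)$ taking this value at $t_0$. By \eqref{eq:key}, $Z_t(\xi(t))$ solves $z'=c(t,z)$. By uniqueness, $\xi(t)=X(t;s,x)$ near $t_0$.
\end{proof}

\subsection{Estimates on the mass}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $y>-T$. The curve $t\mapsto X_t(y)$ equals $y+t$ up to time $y^-$, when it takes the value $y^+$. Afterwards it is a positive solution of $\xi'=v(t,\xi)$. Since $|v(t,x)|\le K(1+x^+)$, Gronwall's lemma gives
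\begin{equation}\label{eq:growth}
1+X_t(y)^+\le e^{KT}(1+y^+),\qquad |X_t(y)-X_s(y)|\le Ke^{KT}(1+y^+)|t-s|.
\end{equation}
By \eqref{eq:push}, $M_u(t)=\int_\Rb X_t(y)^+g(y)\,dy$. As $\int_\Rb(1+y^+)g\,dy\le\|\fin\|_E+T\bar\nn$, the function $M_u$ is $L_T$-Lipschitz.

Now let $\tilde X$ and $\tilde g$ be associated with $\tilde u$. We read both curves in the coordinate associated with $u$, setting $z(t)=Z_t(X_t(y))$ and $\tilde z(t)=Z_t(\tilde X_t(y))$. These functions are continuous and agree on $[0,y^-]$. For a.e.\ $t>y^-$, \eqref{eq:key} gives
\[
|z'-\tilde z'|\le\Lambda|z-\tilde z|+\frac{a(\tilde X_t(y))}{q(t,\tilde X_t(y))}\,|u-\tilde u|.
\]
By \eqref{eq:q} and \eqref{eq:K}, $a(x)/q(t,x)\le C(1+x)$ for all $x>0$. Hence \eqref{eq:growth}, Gronwall's lemma and \eqref{eq:Zinv} yield
\[
|X_t(y)-\tilde X_t(y)|\le C(1+y^+)\int_0^t|u-\tilde u|\,ds.
\]
Estimate \eqref{eq:stab} follows, because
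\[
M_u(t)-M_{\tilde u}(t)=\int_{-t}^\infty(X_t-\tilde X_t)\,g\,dy+\int_{-t}^0\tilde X_t\,(g-\tilde g)\,dy
\]
and $0\le\tilde X_t\le e^{KT}$ on $[-t,0]$.
\end{proof}

\subsection{Regularity properties and the representation formula}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
That $f_u(0)=\fin$ on $(0,\infty)$ is immediate.

\textit{Step 1. Weak formulation.} For $y>-t$, Proposition~\ref{prop:flow}(3) gives
\[
\vphi(t,X_t(y))=\vphi(y^-,y^+)+\int_{y^-}^t(\partial_t\vphi+v\,\partial_x\vphi)(s,X_s(y))\,ds,
\]
with a bounded integrand. Multiply by $g(y)$ and integrate over $y>-t$. The term $\vphi(y^-,y^+)$ produces the boundary term of \eqref{eq:weak2} for $y<0$ and the initial term for $y>0$. Fubini's theorem and \eqref{eq:push} identify the other two terms.

\textit{Step 2. Boundary condition.} Fix $0<s<t$. Since $X(s;t,0)=s-t<0$, we have $X(s;t,x)<0$ for all small $x\in(0,r)$. For these $x$, $X(0;t,x)=X(s;t,x)-s$, so $J(0;t,x)=J(s;t,x)$, and \eqref{eq:J} reads
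\[
e^{-\Lambda(t-s)}\le v(t,x)J(0;t,x)\le e^{\Lambda(t-s)}.
\]
Letting $x\to0^+$ and then $s\to t$, we find that $v(t,x)J(0;t,x)\to1$ as $x\to0^+$. Moreover $X(0;t,x)$ decreases to $-t$, so $g(X(0;t,x))\to\nn(u(t))$. This proves \eqref{eq:bc}.

\textit{Step 3. Continuity in time.} Fix $s\in[0,T]$. The operator
\[
P_th=h(X(s;t,\cdot))\,J(s;t,\cdot)
\]
sends a density to its image under $X(t;s,\cdot)$. It is therefore a linear isometry of $L^1(\Rb)$, and $f_u(t)=P_tf_u(s)$. Let $t\to s$. By \eqref{eq:J}, $J(s;t,x)\to1$ for $x\ne0$, so $P_th\to h$ a.e.\ when $h\in\Cc^0_c(\Rb)$. Convergence a.e.\ together with convergence of the $L^1$ norms implies convergence in $L^1$ (Scheff\'e's lemma). Thus $P_th\to h$ in $L^1(\Rb)$ for these $h$, and by density for all $h\in L^1(\Rb)$. In particular $f_u(t)\to f_u(s)$ in $L^1$. Finally,
\[
\int_0^\infty x\,|f_u(t)-f_u(s)|\,dx=M_u(t)-M_u(s)+2\int_0^\infty x\,(f_u(s)-f_u(t))^+dx\longrightarrow0,
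\]
since $M_u$ is continuous and the last integrand is dominated by $xf_u(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Fix $s\in[0,T)$ and $\psi\in\Cc^1_c(0,\infty)$, extended by zero to $\Rb$. Set $\vphi(t,x)=\psi(X(s;t,x))$ for $t\in[s,T]$. By Proposition~\ref{prop:flow}(2), curves that are positive at time $s$ stay in $\{x>0\}$, where $v$ and $\partial_xv$ are continuous. So $\vphi$ has compact support in $[s,T]\times(0,\infty)$, and it is $\Cc^1$ by the classical theorem on differentiability with respect to the initial time and position \cite[Chap.~V]{Har}. Being constant along characteristics, it satisfies $\partial_t\vphi+v\,\partial_x\vphi=0$.

Testing \eqref{eq:weak} with $\eta(t)\vphi(t,x)$, for $\eta\in\Cc^1_c(s,T)$, shows that $t\mapsto\int\vphi(t,x)f(t,x)\,dx$ has zero distributional derivative. This function is continuous on $[s,T]$, because $\vphi/x$ is uniformly continuous and $xf(t)$ is bounded and weakly continuous in $L^1$. It is therefore constant. Letting $\psi\ge0$ increase to $\mathbf 1_{(y,\infty)}$, we obtain
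\begin{equation}\label{eq:tail}
\int_{X(t;s,y)}^\infty f(t,x)\,dx=\int_y^\infty f(s,x)\,dx,\qquad 0\le s\le t\le T,\quad y\ge0.
\end{equation}

We claim that
\begin{equation}\label{eq:tail2}
\int_{X_t(y)}^\infty f(t,x)\,dx=\int_y^\infty g(x)\,dx\qquad\text{for all }y>-t.
\end{equation}
For $y\ge0$ this is \eqref{eq:tail} with $s=0$, since $f(0)=\fin$. For $y=-s$ with $0<s<t$, we have $X_t(y)=X(t;s,0)$, so by \eqref{eq:tail} the left-hand side is $\int_0^\infty f(s,x)\,dx$. By \eqref{eq:number}, this equals $\int_{-s}^\infty g\,dx$ for a.e.\ $s$. Both sides of \eqref{eq:tail2} are continuous in $y>-t$, and the claim follows.

Since $X_t$ maps $(-t,\infty)$ onto $(0,\infty)$, \eqref{eq:tail2} and \eqref{eq:push} show that $f(t)$ and $f_u(t)$ have the same integral over $(x,\infty)$ for every $x>0$. Hence they agree a.e.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHY} J.~Calvo, E.~Hingant and R.~Yvinec, \emph{The initial-boundary value problem for the Lifshitz--Slyozov equation with non-smooth rates at the boundary}, Nonlinearity \textbf{34} (2021), 1975--2017; arXiv:2004.01947.

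\bibitem{CHY2} J.~Calvo, E.~Hingant and R.~Yvinec, \emph{Long-time asymptotic of the Lifshitz--Slyozov equation with nucleation}, arXiv:2305.12560.

\bibitem{CP} J.~\'A.~Cid and R.~L\'opez Pouso, \emph{Does Lipschitz with respect to $x$ imply uniqueness for the differential equation $y'=f(x,y)$?}, Amer. Math. Monthly \textbf{116} (2009), 61--66.

\bibitem{CG} J.-F.~Collet and T.~Goudon, \emph{On solutions of the Lifshitz--Slyozov model}, Nonlinearity \textbf{13} (2000), 1239--1262.

\bibitem{CGPV} J.-F.~Collet, T.~Goudon, F.~Poupaud and A.~Vasseur, \emph{The Becker--D\"oring system and its Lifshitz--Slyozov limit}, SIAM J. Appl. Math. \textbf{62} (2002), 1488--1500.

\bibitem{CL} F.~da Costa and S.~Loin, \emph{Concentration and oscillations in an irreversible Lifshitz--Slyozov model}, arXiv:2612.08896.

\bibitem{DHY} J.~Deschamps, E.~Hingant and R.~Yvinec, \emph{Quasi steady state approximation of the small clusters in Becker--D\"oring equations leads to boundary conditions in the Lifshitz--Slyozov limit}, arXiv:1605.08984.

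\bibitem{DNS} J.~Dibl\'{\i}k, C.~Nowak and S.~Siegmund, \emph{A general Lipschitz uniqueness criterion for scalar ordinary differential equations}, Electron. J. Qual. Theory Differ. Equ. (2014), no.~34, 1--6.

\bibitem{Har} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., Birkh\"auser, 1982.

\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{Weak solutions to the Lifshitz--Slyozov--Wagner equation}, Indiana Univ. Math. J. \textbf{50} (2001), 1319--1346.

\bibitem{LS} I.~M.~Lifshitz and V.~V.~Slyozov, \emph{The kinetics of precipitation from supersaturated solid solutions}, J. Phys. Chem. Solids \textbf{19} (1961), 35--50.

\bibitem{MD} J.~A.~J.~Metz and O.~Diekmann (eds.), \emph{The Dynamics of Physiologically Structured Populations}, Lecture Notes in Biomathematics 68, Springer, 1986.

\bibitem{NP} B.~Niethammer and R.~L.~Pego, \emph{On the initial-value problem in the Lifshitz--Slyozov--Wagner theory of Ostwald ripening}, SIAM J. Math. Anal. \textbf{31} (2000), 467--485.

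\end{thebibliography}

\end{document}
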